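# Tight Bounds for Minimum-Cost Planar Augmentation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A planar augmentation problem asks for a cheapest set of edges whose addition gives a planar graph a desired property and keeps it planar. We give one algorithm for connected graphs and all properties definable in existential monadic second-order logic with counting of elements and of components. It runs in time $2^{O(\sqrt{n\log n})}$ when the embedding is fixed, and in time $2^{O(\sqrt{n(\Delta+\log n)})}$ when the embedding is variable and the maximum degree is $\Delta$. This covers connectivity augmentation, regular augmentation, degree-constrained triangulation, and Clustered Planarity with Linear Saturators, for which it improves the known $2^{O(\sqrt n\log n)}$ bound.

We also show that the remaining logarithm is needed. An algorithm with running time $2^{o(\sqrt{n\log n})}$ for minimum-cost linear saturators would solve Max-Cut and Subset Sum in subexponential time. For linear programs and $(\min,+)$ dynamic programs, our bound is optimal for every $\Delta$ without any complexity assumption.

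## 1 Introduction

Adding edges to a planar graph without destroying planarity is a basic step in graph drawing and network design. The goal may be higher connectivity [1, 17], prescribed degrees [15], a triangulation of small degree [18], or a Hamiltonian cycle [14]. Many of these problems are NP-hard even for connected graphs with a fixed embedding.

Clustered planarity belongs to this family. Suppose that the vertices of a graph are partitioned into independent sets, called *clusters*. Whether each cluster can be completed to a tree within a planar supergraph is decidable in polynomial time [12]. If each cluster must become a path, the supergraph is a *linear saturation*, and deciding its existence is NP-complete [2]. This problem is Clustered Planarity with Linear Saturators (CPLS), and its fixed-embedding version is denoted CPLSF.

Da Lozzo, Ganian, Gupta, Mohar, Ordyniak, and Zehavi [6] solved both versions in time $2^{O(n)}$, and CPLSF on connected graphs in time $2^{O(\sqrt n\log n)}$. The logarithm reflects a difficulty common to augmentation problems. The solution has a separator with $O(\sqrt n)$ vertices, but the solution is unknown, so each of these vertices must be guessed. This raises three questions. Which augmentation problems admit subexponential algorithms? Does the embedding have to be fixed? Can one reach the $2^{O(\sqrt n)}$ bound that is typical when the planar graph is given?

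Lower bounds in this area have relied on the Exponential Time Hypothesis, which two recent preprints report to be false [5, 23]. We do not use it.

**Our Contribution.** We determine the worst-case complexity of minimum-cost planar augmentation of connected graphs.

**(1)** In Section 3 we solve every problem in a broad logically defined class in time $2^{O(\sqrt{n(\Delta+\log n)})}$. Here $\Delta=0$ if the embedding is fixed, and otherwise $\Delta$ is the maximum degree of a spanning tree. Section 4 gives applications. In particular, connected instances of CPLSF take time $2^{O(\sqrt{n\log n})}$, and connected instances of CPLS take subexponential time whenever $\Delta=o(n)$.

**(2)** In Section 5.1 we encode any quadratic optimization problem on $N$ Boolean variables as a minimum-cost linear saturation problem on only $O(N^2/\log N)$ vertices. Hence the exponent $\sqrt{n\log n}$ is optimal unless Max-Cut on $N$ vertices and Subset Sum on $N$ numbers can both be solved in time $2^{o(N)}$. To our knowledge, the new satisfiability algorithms achieve neither; see also [19].

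**(3)** In Section 5.2 we show unconditionally that, for every $3\le\Delta\le n$, the worst-case size of a linear program or $(\min,+)$-circuit for planar augmentation is $2^{\Theta(\sqrt{n(\Delta+\log n)})}$.

The lower bounds concern problems with costs or forbidden pairs. They do not exclude a $2^{O(\sqrt n)}$ algorithm for CPLSF without costs.

**Further Related Work.** Ganian et al. [14] decide subhamiltonicity in time $2^{O(\sqrt n)}$ by rerouting the Hamiltonian cycle, which does not preserve costs. Some connectivity augmentation problems without costs are polynomial for plane graphs [7]. De Oliveira Oliveira [8] gave a meta-theorem for supergraphs of bounded treewidth, and Pilipczuk [24] gave single-exponential treewidth algorithms for a modal logic with counting and connectivity.

We use several known ideas. Separators of an unknown planar solution are guessed in [6, 21]. Contracting small connected blocks before separating goes back to Frederickson [11], and a similar balancing of block sizes gives the square root in [30]. Non-crossing partitions are used as in [9], and Lemma 14 follows the protrusion technique of [3]. For planar problems with another unusual exponent, $n/\log n$, see [4].

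## 2 Preliminaries

We write $[k]=\{1,\dots,k\}$. Logarithms are binary.

**Graphs and Widths.** A *carving* of a graph is a tree whose inner nodes have degree three and whose leaves are the vertices of the graph. Each edge of the tree defines a cut. The *width* of the carving is the largest weight of such a cut. In a *bond carving*, both sides of every such cut are connected.

**Proposition 1.**

- (a) A planar graph with no $t\times t$ grid minor has treewidth at most $6t-5$ [26].
- (b) A planar graph of radius $r$ has treewidth at most $3r+1$ [25].
- (c) If a 2-connected graph with non-negative integer edge weights has a carving of width at most $W$, then it has a bond carving of width at most $W$ [29, (5.1)].

An unweighted subcubic graph of treewidth $w$ has a carving of width at most $3(w+1)$. Indeed, take a subcubic tree decomposition in which each vertex has its own leaf. Every edge of a resulting cut has an end in the corresponding intersection of two bags.

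**Embeddings and Cell Graphs.** We embed graphs in the oriented sphere. The *barycentric subdivision* $B(H)$ of a connected embedded graph $H$ is a triangulation with a *node* for each vertex, edge, and face of $H$. Each of its $4|E(H)|$ triangles has one node of each kind. We call the edges of a triangulation *links*, and we permit parallel links.

The *cells* of a triangulated sphere or disc $B$ are its nodes, links, and triangles. The *cell graph* $\Gamma(B)$ has the cells as vertices, two being adjacent if one contains the other. It is connected and planar. For a set $X$ of cells, $\kappa(X)$ is the number of components of the subgraph induced by $X$.

**Logic.** We use first-order logic on vertex-colored graphs. A formula $\psi(y)$ is *$r$-local* if its truth depends only on the subgraph induced by the ball of radius $r$ around $y$.

**Proposition 2** ([28]). Every first-order sentence is equivalent to a sentence $\exists x_1\cdots\exists x_l\,\forall y\,\chi$ in which, for some $r$, all quantifiers of $\chi$ are restricted to elements at distance at most $r$ from $y$.

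The *rank-$0$ type* of a graph with a list of constants records their colors, equalities, and adjacencies. Its *rank-$(q+1)$ type* is the set of rank-$q$ types obtained by appending one vertex to the list. We use the following standard facts.

- For fixed $q$, the rank-$q$ type is computable in polynomial time, and it determines all sentences of quantifier rank at most $q$.
- For fixed $q$ and fixed numbers of colors and constants, there are finitely many types.
- If graphs are glued along constants, their types determine the type of the union. This *composition principle* follows by playing the Ehrenfeucht–Fraïssé game in each part separately.

**Planar Augmentation.** Fix a first-order sentence $\varphi$ that may use set symbols $X_1,\dots,X_s$. An *instance* consists of:

- a connected simple planar graph $G=(V,E)$ with $n\ge3$ vertices;
- a prescribed rotation at some vertices, called *rigid* (the others are *free*);
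- a set of *allowed* non-edges with integer costs;
- a fixed number of binary relations on $V$, one of which is $E$;
- a list $Q$ of vectors in $\mathbb N^{2s}$.

An *augmentation* is an embedded simple graph $H$ that arises from $G$ by adding allowed non-edges and respects the prescribed rotations. Its cost is the total cost of the added edges. The fixed-embedding and variable-embedding settings are the cases in which all vertices are rigid and all are free, respectively.

We color each cell of $B(H)$ by its kind. In addition, the node of a vertex $v$ is colored by the relations containing $(v,v)$, and the link from $v$ to an edge $vw$ by those containing $(v,w)$. The augmentation is *feasible* if there are sets of cells $X_1,\dots,X_s$ such that
$$\Gamma(B(H))\models\varphi\quad\text{and}\quad(|X_1|,\dots,|X_s|,\kappa(X_1),\dots,\kappa(X_s))\in Q.$$

▶ **$\varphi$-Augmentation:** Given an instance, find a cheapest feasible augmentation or report that none exists.

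**Polytopes.** The *polytope* of an instance is the convex hull of the indicator vectors of the sets of added edges in feasible augmentations. The *extension complexity* of a polytope is the least number of inequalities in a linear system whose solution set maps affinely onto it. It does not increase when passing to a face or an affine image.

**Proposition 3.** The correlation polytope $\mathrm{conv}\{xx^{\mathsf T}:x\in\{0,1\}^N\}$ [10, 16] and, for even $N$, the perfect matching polytope of $K_N$ [27] have extension complexity $2^{\Omega(N)}$.

## 3 An Exact Algorithm for Planar Augmentation

This section proves our main result.

**Theorem 4.** Fix $\varphi$. Let $T$ be a given spanning tree of $G$ in which every free vertex has degree at most $\Delta\le n$. Then $\varphi$-Augmentation can be solved deterministically in time $2^{O(\sqrt{n(\Delta+\log n)})}$, up to a factor polynomial in the input length.

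Throughout the section, let
$$b=\Delta+\lceil\log n\rceil\le 2n,\qquad W=1000\sqrt{nb}.$$

**Proof Ideas.** We look for separators with short descriptions, even if they have many vertices. A path of $T$ is determined by its ends, so a separator that follows $T$ pays $O(1)$ bits per rigid vertex. Only a step outside $T$ costs $O(b)$ bits. We cut $T$ into $O(n/b)$ blocks and separate the solution with the blocks contracted. The resulting cycles take $O(\sqrt{n/b})$ steps outside $T$ and have descriptions of $O(W)$ bits.

The algorithm assembles the solution from labeled triangles, keeping only discs whose boundaries have such descriptions. The labels force the final sphere to contain $G$. Finally, we show that a boundary with $k$ cells passes only $O(k+\log n)$ further bits of information about feasibility.

### 3.1 Main Definitions and Intermediate Results

We first simplify the sentence.

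**Lemma 5.** We may assume that $\varphi=\forall y\,\psi(y)$, where $\psi$ is $r$-local for a constant $r$.

*Proof.* Apply Proposition 2. Represent each $x_i$ by a new set $Y_i$, and let $Q$ require $|Y_i|=1$. An atom relating $x_i$ to $y$ or to a quantified variable of $\chi$ now says that this variable lies in $Y_i$, or has a neighbor there.

For each atom $\alpha$ involving only $x_1,\dots,x_l$, introduce a set $Z_\alpha$ and require adjacent cells to agree on membership in it. As the cell graph is connected, $Z_\alpha$ is empty or contains every cell. Choose a variable $x_i$ of $\alpha$, and require the cell of $Y_i$ to lie in $Z_\alpha$ exactly if $\alpha$ holds. These requirements are 1-local. Finally, replace $\alpha$ by "$y\in Z_\alpha$". ∎

For a vertex $v$, let $E_v$ be the set of edges of $G$ at $v$ if $v$ is rigid, and the set of edges of $T$ at $v$ if $v$ is free. Fix an edge $e_v\in E_v$. A *record* of a free vertex $v$ is a subset of $E_v$ containing $e_v$. A record of a rigid vertex $v$ is the edge set of a non-empty initial segment of its rotation, read from $e_v$. Every record can be specified by $b$ bits.

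**Definition 6 (Tile).** A *tile* is an oriented triangle with a vertex node, an edge node, and a face node, labeled as follows. The vertex node is *named* by some $v\in V$. The edge node is named by an edge or allowed non-edge $e$ containing $v$. Every cell carries $s$ bits, indicating membership in $X_1,\dots,X_s$. The two links at the vertex node carry records $S$ and $S'$ of $v$, in clockwise order, subject to these rules:

1. If the link with $S'$ leads to the edge node and $e=e_v$, then $S=E_v$ and $S'=\{e_v\}$.
2. If it leads to the edge node and $e\in E_v\setminus\{e_v\}$, then $e\notin S$ and $S'=S\cup\{e\}$.
3. In all other cases, $S'=S$.
4. If $v$ is rigid and $e\in E_v$, then the link from $v$ to $e$ carries the initial segment ending in $e$.

The cost of the tile is a quarter of the cost of $e$, where edges of $G$ cost zero.

There are $2^{O(b)}$ tiles. A *tiling* is a labeled triangulation of an oriented disc or sphere in which every triangle is a tile. Its cost is the sum of the costs of its tiles. The labels determine a coloring of its cell graph, as in Section 2.

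**Definition 7 (Valid Tiling).** A tiling of the sphere is *valid* if:

1. it has exactly $n$ vertex nodes and exactly $|E|$ edge nodes named by edges of $G$;
2. each edge node has four links and two differently named vertex neighbors, and no two edge nodes have the same two vertex neighbors;
3. each vertex node named $v$ has exactly one link to an edge node named $e_v$;
4. its cell graph satisfies $\varphi$, and its vector of counts belongs to $Q$.

**Lemma 8.** Every feasible augmentation yields a valid tiling of the same cost, and conversely. A valid tiling has fewer than $12n$ tiles.

*Proof.* Given a feasible $H$, label $B(H)$ with the actual names and witnessing sets. On each link at $v$, record the edges of $E_v$ met when turning clockwise from $e_v$ up to and including that link. The result is a valid tiling.

Conversely, consider a valid tiling. By Condition 2, the links between vertex nodes and edge nodes draw a simple graph $H$. Its faces are the open discs around the face nodes, so the tiling is $B(H)$.

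By Condition 3 and the tile rules, each edge of $E_v$ occurs exactly once as a name around each node named $v$. If $v$ is rigid, they occur in the prescribed order. Thus, for each edge $vw$ of $T$, the edges named $vw$ form a perfect matching between the nodes named $v$ and the nodes named $w$. Since $T$ is connected, all vertex names occur equally often. By Condition 1, each occurs once. As $H$ is simple, Condition 1 also shows that it contains every edge of $G$.

Hence $H$ is an augmentation, and it is feasible by Condition 4. Each of its at most $3n-6$ edges accounts for four tiles, so the costs agree. ∎

Fix a linear order on $V$, and add the relations "$v<w$" and "$vw=e_v$" to the instance. Conditions 2 and 3 then become local first-order statements. From now on we regard them as part of $\psi$.

We next construct the separators. Let $d(v)=\deg_T(v)$ if $v$ is free, and $d(v)=1$ if $v$ is rigid. A *tree link* joins a vertex node named $v$ to an edge node named by an edge of $T$, and its *length* is $d(v)$. Every other link has length $b$. All lengths lie between $1$ and $b$.

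**Lemma 9.** Every valid tiling $B$ can be split into two discs, and each disc recursively into two discs sharing a boundary path, until single tiles remain, so that all boundaries are cycles of length at most $W$.

*Proof.* **Forming the blocks.** Root $T$ and process it bottom-up. Let $h(v)$ be $d(v)$ plus the largest value of $h$ on a child still attached to $v$, or $d(v)$ if there is none. If $h(v)\ge b$, delete the edge from $v$ to its parent. Then $h(v)<2b$ for all $v$, so every remaining path has total $d$-weight below $4b$.

The component below each deleted edge has weight at least $b$, and the total weight is below $2n$. Hence there are $p\le1+2n/b\le4n/b$ components.

Take the tree links of the remaining edges, and attach every other edge node or face node of $B$ by one link to an adjacent vertex node. This gives a spanning forest $F$ of $B$ with $p$ trees. Every path of $F$ has length at most $8b+2b=10b$.

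**Separating the blocks.** Let $B^*$ be the dual of $B$. It is cubic, loopless, and bridgeless, and therefore 2-connected. Delete the duals of the links of $F$. The remaining graph is connected and, by Euler's formula, has cycle rank $p-1$. The $t\times t$ grid has cycle rank $(t-1)^2$, so it is not a minor for $t=\lceil\sqrt p\rceil+1$. By Proposition 1(a), the remaining graph has a carving in which each cut has at most $42\sqrt p$ edges.

**Lifting the cuts.** View this as a carving of $B^*$, weighted by the link lengths. Let $Z$ be the set of links of one of its cuts, and let $t=|Z\setminus F|\le42\sqrt p$. Every node of $B$ has even degree in $Z$. Hence the forest $Z\cap F$ has at most $2t$ nodes of odd degree, and it decomposes into at most $t$ paths. The length of $Z$ is therefore at most
$$bt+10bt\le462\,b\sqrt p\le W.$$

By Proposition 1(c), $B^*$ has a bond carving of width at most $W$. Each of its cuts is a cycle of $B$ and has a disc on either side. Root this carving at an edge. Each disc with more than one tile is the union of two smaller discs with disjoint interiors. Since their union is a disc, these two meet in a single boundary path. ∎

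**Definition 10 (Piece).** The *boundary word* of a tiled disc with a distinguished boundary node lists the labels of its boundary cells, clockwise from that node. The word is *admissible* if the boundary has length at most $W$, contains a non-tree link, and repeats no name within any run of consecutive tree links. A *piece* is a tiled disc with a distinguished boundary node, fewer than $12n$ tiles, and an admissible boundary word.

In a valid tiling, names are unique and the tree links form a subdivision of $T$. Thus all discs in Lemma 9 are pieces.

**Lemma 11.** There are $2^{O(W)}$ admissible words.

*Proof.* There are at most $W/b$ non-tree links. The labels of such a link and of its ends take $O(b)$ bits. The names along each intervening run are then determined, because the run spells the unique path between its ends in the subdivided tree. The record of a tree link at $v$ is determined if $v$ is rigid, and takes $d(v)$ bits otherwise. There are at most $2W$ cells, each with $s$ membership bits. Together with the starting position, this is $O(W)$ bits. ∎

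Two pieces are *interchangeable* if they have the same boundary word and number of tiles, and every tiled disc that closes one of them to a valid sphere also does so for the other. This relation is preserved when the same disc is glued to both along corresponding boundary paths. Indeed, after closing up, the complement of the original piece is again a disc.

**Definition 12 (Signature).** Let $A$ be a piece, and let $C$ be the cycle of $\Gamma(A)$ formed by its boundary cells. A cell is *far* if its distance from $C$ exceeds $r$. The *collar* $K$ is the subgraph induced by the cells within distance $2r$ of $C$, with an additional color on the far cells. Let $q$ be the quantifier rank of the sentence
$$\varphi'=\forall y\,(y\text{ is far}\ \lor\ \psi(y)).$$
The *signature* of $A$ consists of:

1. its boundary word;
2. its numbers of tiles, of vertex nodes, and of edge nodes named by edges of $G$;
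3. for each $i$, the values $|X_i|$ and $\kappa(X_i)$ in $A$, and the partition of $X_i\cap C$ by the components of $X_i$;
4. one bit stating whether all far cells satisfy $\psi$ in $\Gamma(A)$;
5. the rank-$q$ type of $K$, with the cells of $C$ listed in order as constants.

The signature is computable in polynomial time.

**Lemma 13.** Pieces with equal signatures are interchangeable.

*Proof.* Close a piece $A$ to a sphere by a disc $A'$. The graphs $\Gamma(A)$ and $\Gamma(A')$ intersect exactly in $C$, and their union is the cell graph of the sphere. So $A'$ and Items 1–3 determine all counts in Definition 7.

The ball of radius $r$ around a far cell is the same in the sphere as in $\Gamma(A)$. The ball around any other cell is the same in the sphere as in $K\cup\Gamma(A')$. Hence the sphere satisfies $\varphi$ exactly if the bit in Item 4 is true and $K\cup\Gamma(A')\models\varphi'$. By the composition principle, the latter depends only on $A'$ and Item 5. ∎

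It remains to count the types in Item 5, which have an unbounded number of constants.

**Lemma 14.** Fix $q$, $w$, and a finite set of colors. Consider colored graphs $K$ of treewidth at most $w$ whose constants list, in order, the vertices of a $k$-cycle $C$ in $K$. These graphs have $2^{O(k)}$ distinct rank-$q$ types.

*Proof.* Take a tree decomposition of width at most $w$ on a rooted binary tree, and order each bag. For each edge of $C$, mark a node whose bag contains it. Also mark all lowest common ancestors of marked nodes. Fewer than $2k$ nodes are marked, and each component of unmarked nodes has at most two marked neighbors. Contracting these components gives an ordered subcubic tree $\Theta$ with $O(k)$ nodes.

The *terminals* of a node $\theta$ of $\Theta$ are the entries of the bags of the marked nodes equal or adjacent to $\theta$. Let $K_\theta$ be induced by the terminals and the bags represented by $\theta$. Label $\theta$ with:

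- whether it is marked;
- the rank-$q$ type of $K_\theta$ with the terminals, grouped by bag, as constants;
- the pairs of terminals that are edges of $C$.

The labels come from a fixed finite set, so there are $2^{O(k)}$ labeled trees.

The graph $K$ is the union of the graphs $K_\theta$, and a non-terminal vertex of $K_\theta$ lies in no other part. The bags containing a given vertex form a subtree. Therefore two entries of marked bags are equal exactly if they are connected by a chain of equalities recorded in the labels. So the labeled tree determines how the parts are glued. It also determines $C$ up to $2k$ choices of starting point and direction. The composition principle completes the proof. ∎

### 3.2 The Algorithm and Its Correctness

The algorithm maintains a table that stores, for each signature encountered, the cheapest piece found with that signature.

1. Insert all pieces consisting of one tile.
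2. For $m=2,\dots,12n-1$, consider all pairs of stored pieces with $m$ tiles in total. Glue copies of them along equally labeled boundary paths, respecting orientation, in all possible ways. Insert every resulting piece, for every choice of distinguished node.
3. Glue all pairs of stored pieces along their entire boundaries in all possible ways. Return the augmentation given by a cheapest valid tiling, or report that there is none.

**Lemma 15.** The algorithm solves $\varphi$-Augmentation.

*Proof.* By Lemma 8, any returned augmentation is feasible. Conversely, take a cheapest valid tiling and decompose it by Lemma 9. We claim that for each disc $A$ of the decomposition, with any distinguished node, the table contains an interchangeable piece of no greater cost.

For a tile, this follows from Step 1 and Lemma 13. Otherwise, replace the two subdiscs of $A$, one after the other, by the pieces provided by induction. The result is interchangeable with $A$, costs no more, and is considered in Step 2. By Lemma 13, the piece finally stored for its signature has the same properties.

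Replacing the two top-level discs now gives a valid tiling of optimal cost, and Step 3 considers it. ∎

**Running Time Analysis.**

**Lemma 16.** There are $2^{O(W)}$ signatures, and the algorithm runs in time $2^{O(W)}$ up to a polynomial factor.

*Proof.* Lemma 11 bounds the number of boundary words. The cycle $C$ has $k\le2W$ cells, and the counts have $n^{O(1)}$ possible values. Since $\Gamma(A)$ is drawn in a disc bounded by $C$, each partition in Item 3 is non-crossing. There are at most $4^k$ such partitions.

Adding to the collar a vertex adjacent to all of $C$ gives a planar graph of radius at most $2r+1$. By Proposition 1(b), collars have bounded treewidth. Lemma 14 therefore gives $2^{O(k)}$ possibilities for Item 5.

Finally, two pieces can be glued in polynomially many ways, and signatures and validity are computable in polynomial time. ∎

Lemmas 15 and 16 prove Theorem 4.

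A *$(\min,+)$-circuit* for a feasible instance has binary $\min$ and $+$ gates, takes linear forms in the costs as inputs, and outputs the optimum for every real cost vector. The passage from such circuits to linear programs below is classical [20].

**Corollary 17.** Every feasible instance has a $(\min,+)$-circuit of size $2^{O(W)}$. Any such circuit of size $\sigma$ shows that the polytope has extension complexity $O(\sigma)$.

*Proof.* Consider the pieces obtainable by Steps 1 and 2 if nothing is discarded. They form $2^{O(W)}$ interchangeability classes, independently of the costs. The class of a glued piece depends only on the classes of its parts and on the gluing, and the same holds for the validity of a sphere. For each class, take the minimum over all ways to obtain it, adding the values of the two parts, and treat Step 3 likewise. Every term of the unfolded circuit is the cost of a valid tiling. By Lemma 9, every valid tiling contributes a term.

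For the second claim, introduce a variable for each input and gate. Bound it from above by its linear form, by the sum of its two arguments, or by each of its two arguments, as appropriate. Maximizing the output variable evaluates the circuit. The costs occur only on the right-hand sides, so the dual program has a cost-independent feasible region with $O(\sigma)$ inequalities. A linear image of this region has the same minimum as the polytope in every direction, and hence equals it. ∎

## 4 Applications

An edge set $F\subseteq E(H)$ can be represented by the set $X$ consisting of all vertex nodes, the edge nodes of $F$, and the links between them. Then $\kappa(X)$ is the number of components of $(V,F)$.

**Corollary 18.** A minimum-cost linear saturation of a connected graph can be found in time $2^{O(\sqrt{n\log n})}$ if the embedding is fixed. If the embedding is variable and some spanning tree has maximum degree $\Delta$, it can be found in time $2^{O(\sqrt{n(\Delta+\log n)})}$.

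*Proof.* Suppose there are $k$ clusters, and allow exactly the pairs within a cluster. Require the added edges to form a spanning subgraph of maximum degree at most two with $n-k$ edges and $k$ components. This subgraph consists of $k$ paths, necessarily one for each cluster. A spanning tree of maximum degree at most $\Delta+1$ is computable in polynomial time [13]. ∎

**Corollary 19.** For every fixed $t$, the same bounds hold for finding a cheapest augmentation with any combination of the following properties:

- being $t$-vertex-connected or $t$-edge-connected;
- being $t$-regular, having maximum degree at most $t$, or being a triangulation;
- being Hamiltonian or $t$-colorable, or having diameter at most $t$;
- being strongly connected, if $G$ is oriented and the added edges may be oriented freely.

*Proof.* Degrees, face sizes, and diameter at most $t$ are first-order, and colorability needs only the sets $X_i$. A Hamiltonian cycle is a connected spanning 2-regular subgraph. Strong connectivity is witnessed by an in-arborescence and an out-arborescence with a common root. Each of these is a connected spanning subgraph with local degree conditions.

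By duality, $H$ is $t$-edge-connected exactly if $B(H)$ has no cycle of fewer than $2t$ nodes that uses only edge and face nodes.

A vertex set $S$ is separating exactly if some cycle through nodes of $S$ and face nodes has vertex nodes strictly on both sides. Such a cycle has at most $2|S|$ nodes. Since $H$ is simple, a side without vertex nodes has $O(|S|^2)$ cells. For $|S|<t$, the existence of such a side is thus first-order, and so is $t$-vertex-connectivity. ∎

With negative costs and no required property, Theorem 4 also finds a maximum-weight planar subgraph containing a prescribed spanning tree.

## 5 Lower Bounds

### 5.1 The Fixed-Embedding Case

**Theorem 20.** Minimizing an integer quadratic form $\sum_{j,k}a_{jk}x_jx_k$ over $x\in\{0,1\}^N$ reduces in polynomial time to finding a minimum-cost linear saturation of a graph with $n=O(N^2/\log N)$ vertices. The graph is a subdivision of a 3-connected cubic planar graph, and all clusters but one are singletons. Its polytope of linear saturations has extension complexity $2^{\Omega(\sqrt{n\log n})}$.

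Max-Cut is of this form, and so is Subset Sum, by minimizing the squared distance from the target. The embedding is unique up to reflection, so the theorem also applies when the embedding is variable.

The construction has one column for each variable and $O(N/\log N)$ rows. Every second row can slide sideways, and its offset stores $\lfloor\log N\rfloor$ variables. An edge from a column to a sliding row reveals both the offset and the value of the column. Its cost can therefore account for $\lfloor\log N\rfloor$ quadratic terms at once.

**The Construction.** Assume $N\ge2$, and put
$$\ell=\lfloor\log N\rfloor,\qquad D=2^\ell,\qquad R=\lceil N/\ell\rceil,\qquad L=N+3D-1.$$
An *offset* is a number $t\in\{0,\dots,D-1\}$. Split the variables into $R$ groups of size at most $\ell$, and let $g(k)$ be the group of $x_k$. Assign distinct binary digits to the variables within each group. Write $\beta_k(t)$ for the digit of $t$ assigned to $x_k$.

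Each *position* $p\in\{0,\dots,3L+1\}$ has a type:

- Positions $3j$ have type *down*, and positions $3j+1$ have type *up*. These are the *guides*.
- Position $3(D-1)+2$ has type *down*.
- For $k\in[N]$, position $p_k=3(2D-2+k)+2$ has type *switch*.
- All remaining positions have type *up*.

We create rows of vertices $P_0,S_1,P_1,\dots,S_R,P_R$.

Row $S_i$ consists of *slots* numbered $0,\dots,3L+1+3(D-1)$ from left to right, and one *joint*. The joint is at the right end if $i$ is odd, and at the left end otherwise. A slot is *marginal* if its number is below $3(D-1)$ or above $3L+1$.

Row $P_i$ contains, from left to right, a *collector* for each marginal slot on the left, a *request* for each position, and a collector for each marginal slot on the right. Each of these items is a pair of consecutive vertices, called *ports*. Consecutive items are separated by a joint. We also place a *terminal* at the left end of $P_0$, and one at the end of $P_R$ opposite to the joint of $S_R$.

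All these vertices form one cluster $U$. To obtain $G$, take the prism $C_{2R+1}\times K_2$ and subdivide its consecutive rungs by the rows, with all left ends toward the same cycle. Subdivide once more every edge with both ends in $U$. Vertices outside $U$ are singleton clusters. Then $U$ is independent and $n=O(RN)=O(N^2/\log N)$.

The following pairs in $U$ are *intended*, where $i\in[R]$ and $t$ is any offset:

1. A joint or terminal of a request row with each neighboring port; and the joint of $S_i$ with the outermost ports of $P_{i-1}$ and $P_i$ on its side.
2. Slot $p+3t$ of $S_i$ with each port of request $p$ in $P_{i-1}$, unless $p$ has type up; and with each port of request $p$ in $P_i$, unless $p$ has type down.
3. A marginal slot of $S_i$ with each port of its collector in $P_{i-1}$.
4. The two ports of a collector, of a request in $P_0$ not of type down, or of a request in $P_R$ not of type up.

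Let $z$ be the indicator vector of the path added in a linear saturation. Let $\Phi_1(z)$ count its unintended edges.

Suppose that $\Phi_1(z)=0$. Then the terminals are the ends of the path, all pairs of the first kind are used, and every port has exactly one further edge. Two consecutive rows share only one face. Hence the edges between them appear in the same left-to-right order on both rows.

For $i\in[R]$, consider the ports of the down guides of $P_{i-1}$. Take the number of the slot joined to the last of them, and subtract $3L$ and the number of the slot joined to the first. Do the same for the up guides of $P_i$. Let $\Phi_2(z)$ be the sum of these $2R$ quantities. It is an affine function of $z$ with integer coefficients.

**Lemma 21.** If $\Phi_1(z)=0$, then $\Phi_2(z)\ge0$. If also $\Phi_2(z)=0$, then there are offsets $t_1,\dots,t_R$ and a vector $x\in\{0,1\}^N$ such that, for all $i\in[R]$:

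- (a) every edge from a request $p$ to $S_i$ ends in slot $p+3t_i$;
- (b) request $p_k$ of $P_{i-1}$ sends exactly $2x_k$ edges to $S_i$.

*Proof.* The $2(L+1)$ ports of the down guides of $P_{i-1}$ are joined to a non-decreasing sequence of slots with numbers divisible by three. No slot occurs more than twice. So the last number exceeds the first by at least $3L$. Equality holds only if, for some offset $t$, both ports of every guide $3j$ are joined to slot $3j+3t$. The same argument applies to the up guides of $P_i$, with some offset $t'$. This proves that $\Phi_2(z)\ge0$.

Assume that $\Phi_2(z)=0$. Request $3j+2$ lies between two consecutive guides of each type. By planarity, its edges to $S_i$ end in slot $3j+2+3t$ if it is in $P_{i-1}$, and in slot $3j+2+3t'$ if it is in $P_i$.

If $t\ne t'$, then $j=D-1+t-t'$ lies in $\{0,\dots,2D-2\}\setminus\{D-1\}$, so position $3j+2$ has type up. This request of $P_i$ and the down request $3(D-1)+2$ of $P_{i-1}$ then send four edges to one slot, which is impossible. Thus $t=t'$, and (a) holds.

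Slot $p_k+3t_i$ of $S_i$ is not marginal. By (a), its two edges come from the requests $p_k$ of $P_{i-1}$ and $P_i$. If the former supplies $m$ edges, the latter supplies $2-m$. For $i<R$, the latter then sends its other $m$ edges to $S_{i+1}$. So $m$ is independent of $i$. In $P_0$, the two ports are either joined to each other or both joined to $S_1$. Hence $m\in\{0,2\}$, and (b) holds. ∎

**Lemma 22.** Every choice of $t_1,\dots,t_R$ and $x$ arises in Lemma 21 from some linear saturation with $\Phi_1=\Phi_2=0$.

*Proof.* Use all intended pairs of the first kind. Treat position $p_k$ as down if $x_k=1$, and as up otherwise. For each $i$ and each position $p$, join slot $p+3t_i$ of $S_i$ to both ports of request $p$. Use the request in $P_{i-1}$ if $p$ is down, and the one in $P_i$ if $p$ is up.

The remaining slots are marginal. Join each of them to both ports of its collector in $P_{i-1}$. Finally, join the two ports of every unused item; these pairs are intended.

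The result is a path through $U$ that traverses $P_0,\dots,P_R$ in alternating directions. Edges within a row join consecutive vertices of that row and can be drawn next to it. Edges between two rows appear in the same order on both. Hence the graph is planar. ∎

*Proof of Theorem 20.* Let $\tau_{i,t}$ be the coordinate of $z$ for the first port of request $0$ in $P_{i-1}$ and slot $3t$ of $S_i$. Let $y_{i,k,t}$ be the coordinate for the first port of request $p_k$ in $P_{i-1}$ and slot $p_k+3t$ of $S_i$. Define the linear functions
$$\Phi_3=\sum_{k,t}\Big(\beta_k(t)\,(\tau_{g(k),t}-y_{g(k),k,t})+(1-\beta_k(t))\,y_{g(k),k,t}\Big),\qquad \pi_{jk}=\sum_t\beta_j(t)\,y_{g(j),k,t}.$$
If $\Phi_1=\Phi_2=0$, then Lemma 21 shows that $\tau_{i,t}$ indicates whether $t=t_i$, and that $y_{i,k,t}=x_k\tau_{i,t}$. Therefore
$$\Phi_3=\sum_k|x_k-\beta_k(t_{g(k)})|\ge0,\qquad \pi_{jk}=\beta_j(t_{g(j)})\,x_k.$$
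If moreover $\Phi_3=0$, then $\pi_{jk}=x_jx_k$. By Lemma 22, every $x$ occurs in this way.

Thus, imposing $\Phi_1=0$, $\Phi_2=0$, and $\Phi_3=0$ in turn defines a face of the polytope, and $\pi$ maps this face onto the correlation polytope. Since $n\log n=O(N^2)$, Proposition 3 gives the bound on the extension complexity.

For the reduction, use the objective
$$\sum_{j,k}a_{jk}\pi_{jk}+M_3\Phi_3+M_2\Phi_2+M_1\Phi_1.$$
Choose the integers $M_3$, $M_2$, and $M_1$ in this order, each exceeding by one the sum of the absolute values of all coefficients to its left. They have polynomial bit length. Every minimizer then has $\Phi_1=\Phi_2=\Phi_3=0$, and so it encodes a minimizer of the quadratic form. The coefficients of the objective are the edge costs. All linear saturations add equally many edges, so a common shift makes the costs positive. ∎

### 5.2 The Variable-Embedding Case

We now show that the dependence on $\Delta$ is needed too. In Degree Augmentation, a color on each vertex prescribes that its number of added edges belongs to $\{0\}$, $\{1\}$, or $\{0,3\}$. This is a case of $\varphi$-Augmentation.

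Let $J$ be a graph with a family of pairwise disjoint vertex triples. A *cover* of $J$ consists of some of the triples and a perfect matching of the remaining vertices.

**Lemma 23.** Let $J$ have $N$ vertices, and let $\Delta\ge16$. In polynomial time one can construct a variable-embedding instance of Degree Augmentation whose feasible edge sets project onto the covers of $J$. Its graph is a tree with $O(N+N^2/\Delta)$ vertices and maximum degree at most $\Delta$.

*Proof.* Let $h=\lfloor\Delta/4\rfloor-1\ge3$. Split $V(J)$ into $m=O(1+N/h)$ groups of size at most $h$, without splitting a triple. For $1\le i\le j\le m$, create a *hub* $u_{ij}=u_{ji}$ at the grid point $(i,j)$. Connect the hubs by a tree of grid edges. Hubs receive no added edges.

For each vertex $v$ in group $i$, create leaves $v_1,\dots,v_m$ and $v'_1,\dots,v'_{m-1}$, with $v_j$ and $v'_j$ attached to $u_{ij}$. Each of them must receive one added edge. For each triple in group $i$, attach to $u_{ii}$ a leaf that must receive zero or three added edges. Allow the following pairs:

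- $v_jv'_j$ and $v'_jv_{j+1}$, for all $v$ and $j$;
- $v_jw_i$, for each edge $vw$ of $J$ with $v$ in group $i$ and $w$ in group $j$;
- the leaf of a triple in group $i$ with $v_i$, for each member $v$ of the triple.

The tree has $O(Nm)$ vertices and maximum degree at most $4h+4\le\Delta$.

The leaves $v'_j$ are matched to all but one of $v_1,\dots,v_m$, and any one of these can be the exception. So the edge sets with the prescribed degrees correspond to the covers of $J$. Each of them gives a planar graph. An added edge outside a triple completes a path between equal or grid-adjacent hubs, and these paths are internally disjoint. A used triple creates a copy of $K_{2,3}$ attached at one hub. ∎

**Theorem 24.** There is a sentence $\varphi$ with the following property. For $3\le\Delta\le n$, consider the variable-embedding instances with at most $n$ vertices and maximum degree at most $\Delta$. The largest extension complexity and the largest minimum $(\min,+)$-circuit size among them are both $2^{\Theta(\sqrt{n(\Delta+\log n)})}$.

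*Proof.* Let an input color select between linear saturation and Degree Augmentation. By Corollary 17, it suffices to bound the extension complexity from below. If $\Delta\le\max\{16,\log n\}$, use Theorem 20. Otherwise, apply Lemma 23 to $K_N$ without triples, with an even $N=\Theta(\sqrt{n\Delta})$ small enough that the tree has at most $n$ vertices. The resulting polytope projects onto the perfect matching polytope of $K_N$, and Proposition 3 applies. ∎

Lemma 23 also gives a slightly weaker bound for arbitrary algorithms. Standard local replacements turn 3-SAT into positive 1-in-3-SAT with a linear increase in size. Create a vertex of $J$ for each clause, and a triple $(v^1,v^2,v^3)$ for each occurrence of a variable. Join $v^3$ to the vertex of its clause. Arrange the triples of each variable cyclically, and join $v^2$ in each triple to $v^1$ in the next.

A cover uses all triples of a variable or none, and we call the variable true in the second case. Covers then correspond to assignments with exactly one true occurrence in each clause. For $16\le\Delta\le N$, the resulting instance has $n\Delta=O(N^2)$. Hence an algorithm with running time $2^{O((n\Delta)^{1/2-\varepsilon})}$ would solve 3-SAT formulas of size $N$ in time $2^{O(N^{1-2\varepsilon})}$, contradicting the Satisfiability Hypothesis [22].

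## 6 Conclusions

A large class of planar augmentation problems on connected embedded graphs can be solved in time $2^{O(\sqrt{n\log n})}$. With costs, this is optimal already for linear saturators, unless Max-Cut and Subset Sum have subexponential algorithms. In this sense, not knowing the final planar graph increases the usual exponent $\sqrt n$ by a factor of $\Theta(\sqrt{\log n})$.

Two questions remain. The first is whether connected instances of CPLSF without costs can be solved in time $2^{O(\sqrt n)}$. By Theorem 20, such an algorithm could not come from a $(\min,+)$ recurrence that accounts for every linear saturation. The second is whether, for large $\Delta$, algebraic methods can improve on the exponent $\sqrt{n\Delta}$ by a subpolynomial factor.
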